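\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A superexponential lower bound for unavoidable submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a non-constant square matrix \emph{canonical} if it is constant below, on and above its diagonal. Over a fixed finite alphabet, every matrix with enough distinct columns contains a canonical matrix of order $k$, and $k^{O(k)}$ columns are known to suffice. We show that exponentially many columns do not suffice: over four symbols, there are matrices with at least $(c\log k)^{k/2}$ distinct columns that contain no canonical matrix of order $k$. For every alphabet with at least four symbols, this settles whether the Ramsey theorem for matrices of Ding, Oporowski, Oxley and Vertigan holds with a single exponential bound. The cases of two and three symbols remain open.
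\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem~\cite{Ramsey} guarantees a monochromatic clique of order $k$ in every $r$-colouring of the edges of a large enough complete graph. For each fixed $r\ge2$, the number of vertices required is exponential in $k$, by the arguments of Erd\H{o}s and Szekeres~\cite{ES} and of Erd\H{o}s~\cite{Erdos}.

There is a similar theorem for matrices, in which one assumes only that there are many distinct columns. For matrices of zeros and ones, it produces a large identity matrix, a large complement of an identity matrix, or a large triangular matrix. Ding, Oporowski, Oxley and Vertigan~\cite{DOOV} proved this theorem in their work on matroid minors. Versions of it were found independently by Alekseev~\cite{Alekseev}, by Gravier, Maffray, Renault and Trotignon~\cite{GMRT}, and by Balogh and Bollob\'as~\cite{BB}. For its role in model theory and in learning theory, see~\cite{Hons} and~\cite{HS}.

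The number of columns required has remained undetermined. Successive upper bounds have been doubly exponential, then $2^{O(k^2)}$, and most recently $k^{O(k)}$. This leaves the question of whether the truth is exponential, as it is for Ramsey's theorem. We answer this question in the negative for all alphabets with at least four symbols.

Section~\ref{sec:results} gives the definitions, reviews the known bounds and states our results. The main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:ext} treats larger alphabets and gives an application to concept classes, and Section~\ref{sec:conc} records what is left open.

\section{Our results}\label{sec:results}

All logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. An \emph{$r$-matrix} is a finite matrix with entries in an alphabet of size $r$. A matrix $A$ \emph{contains} a matrix $B$ if some submatrix of $A$ becomes $B$ after a permutation of its rows and of its columns.

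A square matrix of order $k\ge2$ is \emph{canonical} if its entries below the diagonal are all equal, its entries on the diagonal are all equal, its entries above the diagonal are all equal, and the matrix is not constant. The theorem discussed in the introduction reads as follows; see~\cite{DOOV} or~\cite{AL}.

\begin{theorem}\label{thm:doov}
For all $r,k\ge2$, every $r$-matrix with sufficiently many distinct columns contains a canonical matrix of order $k$.\qed
\end{theorem}

Let $f_r(k)$ be the largest number of distinct columns in an $r$-matrix that contains no canonical matrix of order $k$. The number of rows is unrestricted. Anstee and Lu~\cite{AL} forbid only identity and triangular matrices on two symbols. Every canonical matrix of order $2k$ contains such a matrix of order $k$, so their function lies between $f_r(k)$ and $f_r(2k)$. In particular, our lower bounds apply to it unchanged.

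The early upper bounds for Theorem~\ref{thm:doov} were doubly exponential in $k$, and Balogh and Bollob\'as~\cite{BB} conjectured that $f_2(k)\le k^{O(k)}$. Anstee and Lu~\cite{AL} proved that $f_r(k)\le 2^{O(k^2)}$ for each fixed $r$. Very recently, Hanneke and Shaeiri~\cite{HS} proved the conjecture of Balogh and Bollob\'as and extended the bound to larger alphabets.

In the other direction, a construction of Gravier, Maffray, Renault and Trotignon~\cite{GMRT} gives $f_2(k)\ge4^{k-o(k)}$, and every earlier lower bound for which we know a proof is exponential in $k$. (The introduction of~\cite{AL} mentions a lower bound of the form $k^{ck}$, without giving a construction. We know of no proof of such a bound, and none is recorded in the accounts of the problem in~\cite[Section~1]{Hons} and~\cite[Section~1.2]{HS}.)

Our main theorem shows that $f_4$ grows faster than any exponential function.

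\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $k\ge2$,
\[
f_4(k)\ge(c\log k)^{k/2}.
\]
Consequently, $f_r(k)^{1/k}\to\infty$ as $k\to\infty$ for every $r\ge4$.
\end{theorem}

Inverting this bound shows that one cannot always find a canonical matrix of logarithmic order.

\begin{corollary}
As $N\to\infty$, there are $4$-matrices with $N$ distinct columns in which every canonical matrix has order at most
\[
(2+o(1))\frac{\log N}{\log\log\log N}.
\]
\end{corollary}

For larger alphabets, the exponent in Theorem~\ref{thm:main} can be made quadratic in $r$.

\begin{theorem}\label{thm:large}
Fix $r\ge4$ with $r\equiv1$ or $4\pmod{12}$. Then, as $k\to\infty$,
\[
f_r(k)\ge(\log k)^{(r(r-1)/24-o(1))k}.
\]
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

We identify a matrix with the set of its columns. Thus we work with a nonempty family $\F\subset\Sigma^X$, where $\Sigma$ is the alphabet and $X$ is a finite nonempty set. We call the members of $\F$ \emph{words} and the members of $X$ \emph{positions}.

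A \emph{pattern} of length $t$ in $\F$ is a sequence $(w_1,x_1),\dots,(w_t,x_t)$ in $\F\times X$ for which there are $\alpha,\beta,\gamma\in\Sigma$ with $\gamma\ne\beta$ such that
\[
w_l(x_j)=
\begin{cases}
\alpha&\text{if }l<j,\\
\gamma&\text{if }l=j,\\
\beta&\text{if }l>j.
\end{cases}
\]
Since $\gamma\ne\beta$, the words of a pattern are distinct, and so are its positions. Write $\kappa(\F)$ for the greatest length of a pattern in $\F$.

A canonical matrix gives a pattern when its rows and columns are read either in their own order or in the reverse order. Conversely, a pattern of length at least $2$ gives a canonical matrix. Hence $f_r(k)$ is the largest size of a family $\F$ over $r$ symbols with $\kappa(\F)<k$.

For families $\F$ and $\G$ on disjoint sets of positions, let $\F\times\G$ be the family of all concatenations of a word of $\F$ with a word of $\G$. Every subsequence of a pattern is a pattern. Splitting a pattern according to its positions therefore gives
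\begin{equation}\label{eq:product}
\kappa(\F\times\G)\le\kappa(\F)+\kappa(\G).
\end{equation}

For the rest of this section, $\Sigma=\{0,1\}^2$, so that each symbol has a \emph{first bit} and a \emph{second bit}. If $\kappa(\F)\le k$, then~\eqref{eq:product} shows that $\kappa(\F^n)\le nk$. The following lemma enlarges $\F^n$ by a factor of $2^{nk/2}$ while hardly changing this bound.

\begin{lemma}\label{lem:step}
Let $k$ be a sufficiently large integer, and define the integers
\[
L=\lceil\log k\rceil,\qquad n=2kL^6,\qquad k'=(1+2/L)nk.
\]
If $\F\subset\Sigma^X$ satisfies $|X|\le2^k$ and $\kappa(\F)\le k$, then there is a family $\F'\subset\Sigma^{X'}$ such that
\[
|X'|\le2^{k'},\qquad\kappa(\F')\le k',\qquad|\F'|=2^{nk/2}|\F|^n.
\]
\end{lemma}

We shall place $2^{nk/2}$ copies of $\F^n$ along the diagonal of a block matrix, and use the two bits of each remaining entry for different purposes. The second bits are independent and random. As in the argument of Erd\H{o}s~\cite{Erdos}, they rule out long patterns that use many of the copies. The first bits are constant across each of the $n$ factors of a copy. They force a pattern that uses few copies to use only about $n$ factors in total. To arrange this, we combine two standard tools: the colouring of pairs of binary strings by their first difference, familiar from the stepping-up lemma~\cite{EHR}, and Kraft's inequality~\cite{Kraft}.

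\begin{proof}[Proof of Lemma~\ref{lem:step}]
We use the assumption that $k$ is large without further comment. Put
\[
\eps=1/L,\qquad D=nk/2=k^2L^6,\qquad s_0=8kL.
\]
Let $U=\{0,1\}^D$, and call its elements \emph{labels}. For distinct $u,v\in U$, let $\delta(u,v)\in[D]$ be the first coordinate in which they differ. The new set of positions is
\[
X'=U\times[n]\times X,
\]
and we say that the position $(v,i,x)$ has \emph{label} $v$ and \emph{block} $i$. Note that $|X'|\le2^Dn2^k\le2^{2D}\le2^{k'}$.

We begin by choosing the strings that will supply the first bits.

\begin{claim}\label{cl:first}
There are $\rho_1,\dots,\rho_n\in\{0,1\}^D$ such that, for every $P\subset[D]$ and every $z\in\{0,1\}^P$,
\[
|\{i\in[n]:\rho_i|_P=z\}|\le(1+\eps)n2^{-|P|}+8L^3.
\]
\end{claim}

\begin{proof}
Choose the strings independently and uniformly at random. For fixed $P$ and $z$, the quantity $Z$ on the left is binomial with mean $\mu=n2^{-|P|}$. Since $(1+\eps)\ln(1+\eps)\ge\eps$, we have
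\[
\mathbb{E}\bigl[(1+\eps)^Z\bigr]\le e^{\eps\mu}\le(1+\eps)^{(1+\eps)\mu}.
\]
Markov's inequality and the bound $(1+\eps)^L\ge2$ now give
\[
\mathbb{P}\bigl(Z\ge(1+\eps)\mu+7L^3\bigr)\le(1+\eps)^{-7L^3}\le2^{-7L^2}.
\]
The number of pairs $(P,z)$ with $|P|\le2L$ is at most $(2D+1)^{2L}\le k^{6L}\le2^{6L^2}$. So we can fix the strings in such a way that $Z\le(1+\eps)\mu+7L^3$ for all these pairs.

If $|P|>2L$, we restrict $z$ to a subset of $P$ of size $2L$, and obtain
\[
Z\le(1+\eps)n2^{-2L}+7L^3\le 2n/k^2+7L^3\le8L^3.\qedhere
\]
\end{proof}

The second bits will come from a function $\xi$ that assigns a bit $\xi(u,y)$ to every $u\in U$ and every $y\in X'$ whose label is not $u$. For $1\le s\le t$, an \emph{$(s,t)$-template} consists of
\begin{enumerate}
\item distinct labels $u_1,\dots,u_s$,
\item indices $j_1<\dots<j_s$ in $[t]$,
\item distinct positions $y_1,\dots,y_t\in X'$, at most $s$ of which have their label outside $\{u_1,\dots,u_s\}$, and
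\item two bits $a$ and $b$.
\end{enumerate}
We say that $\xi$ \emph{fits} this template if, for all $p\in[s]$ and $j\in[t]\setminus\{j_p\}$ such that the label of $y_j$ is not $u_p$,
\[
\xi(u_p,y_j)=
\begin{cases}
a&\text{if }j_p<j,\\
b&\text{if }j_p>j.
\end{cases}
\]

\begin{claim}\label{cl:second}
There is a function $\xi$ with the following two properties.
\begin{enumerate}
\item[(a)] It fits no $(s,t)$-template with $s\ge s_0$ and $t\ge(1+\eps)nk$.
\item[(b)] For all distinct $u,u'\in U$, there is a position $y$ with label outside $\{u,u'\}$ such that $\xi(u,y)\ne\xi(u',y)$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose the values of $\xi$ independently and uniformly at random. Property~(b) fails with probability at most $2^{2D}2^{-(2^D-2)}<1/2$.

For~(a), fix $s$ and $t$ with $s_0\le s\le t$ and $t\ge(1+\eps)nk$, and count the $(s,t)$-templates. There are at most $2^{Ds}$ choices for $u_1,\dots,u_s$, at most $2^t$ for $j_1,\dots,j_s$, and $4\le4^t$ for the two bits. There are at most $2^t$ ways to decide which of $y_1,\dots,y_t$ have their label outside $\{u_1,\dots,u_s\}$, and then at most $2^{Ds}$ ways to choose these labels. The other labels can be chosen in at most $s^t$ ways, and the remaining components of the positions in at most $(n|X|)^t$ ways. So there are at most
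\[
2^{2Ds}(16sn|X|)^t
\]
templates.

In the definition of fitting, at most $s$ pairs $(p,j)$ are excluded because $j=j_p$, and at most $t$ because $y_j$ has label $u_p$. The other pairs prescribe distinct values of $\xi$, and there are at least $st-s-t\ge(s-2)t$ of them. The expected number of $(s,t)$-templates that $\xi$ fits is therefore at most
\begin{equation}\label{eq:expect}
2^{2Ds-st}(64sn|X|)^t.
\end{equation}

To estimate this, note first that $2D=nk\le t/(1+\eps)\le(1-\eps/2)t$. Next, put $h=\eps s/8$, so that $h\ge k$. Then $|X|\le2^h$ and
\[
64sn=2^{10}L^7kh\le h^3\le2^h,
\]
so $64sn|X|\le2^{\eps s/4}$. Hence~\eqref{eq:expect} is at most $2^{-\eps st/4}\le4^{-kt}$. Summing over $s$ and $t$, we find that~(a) fails with probability at most $\sum_{t\ge1}t4^{-kt}<1/2$.
\end{proof}

Fix $\rho_1,\dots,\rho_n$ and $\xi$ as in the two claims. For $u\in U$ and $y=(v,i,x)\in X'$ with $v\ne u$, define the symbol
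\[
\phi(u,y)=\bigl(\rho_i(\delta(u,v)),\ \xi(u,y)\bigr)\in\Sigma.
\]
For each $u\in U$ and each choice of $g_1,\dots,g_n\in\F$, define a word $w\in\Sigma^{X'}$ by
\[
w(v,i,x)=
\begin{cases}
g_i(x)&\text{if }v=u,\\
\phi(u,(v,i,x))&\text{if }v\ne u.
\end{cases}
\]
We call $u$ the \emph{label} of $w$ and $g_i$ its $i$th \emph{component}. Let $\F'$ be the family of all these words. Words with different labels are distinct by Claim~\ref{cl:second}(b), and words with the same label but different components are clearly distinct. Thus $|\F'|=2^D|\F|^n$, and it remains to bound $\kappa(\F')$.

Let $(w_1,y_1),\dots,(w_t,y_t)$ be a pattern in $\F'$ with symbols $\alpha$, $\beta$ and $\gamma$. Let $S$ be the set of labels of $w_1,\dots,w_t$, and let $s=|S|$. Call an index $j\in[t]$ \emph{inner} if $w_j$ and $y_j$ have the same label, and \emph{outer} otherwise.

There are at most $s$ outer indices. Indeed, suppose that $j$ is outer and that $w_j$ has label $u$. If $w_l$ also had label $u$ for some $l>j$, then we would have
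\[
\beta=w_l(y_j)=\phi(u,y_j)=w_j(y_j)=\gamma.
\]
So $w_j$ is the last word of the pattern with label $u$. We now split the argument according to the size of $S$.

\medskip
\textbf{Case 1: $s\ge s_0$.} For each label in $S$, choose one index whose word has that label. List the chosen indices as $j_1<\dots<j_s$, and let $u_p$ be the label of $w_{j_p}$. Let $a$ and $b$ be the second bits of $\alpha$ and $\beta$.

The label of $y_j$ can lie outside $S$ only if $j$ is outer. Hence these data, together with $y_1,\dots,y_t$, form an $(s,t)$-template. Whenever the label of $y_j$ is not $u_p$, the second bit of $w_{j_p}(y_j)$ is $\xi(u_p,y_j)$, so $\xi$ fits this template. By Claim~\ref{cl:second}(a), we have $t<(1+\eps)nk\le k'$.

\medskip
\textbf{Case 2: $s<s_0$.} For $v\in S$, let $J_v$ be the set of inner indices whose word has label $v$, and let $B_v\subset[n]$ be the set of blocks of the positions $y_j$ with $j\in J_v$. Let $V=\{v\in S:J_v\ne\emptyset\}$.

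Fix $v\in V$ and $i\in B_v$, and consider the indices $j\in J_v$ for which $y_j$ has block $i$, say $y_j=(v,i,x_j)$. The $i$th components of the corresponding words, together with the positions $x_j$, form a pattern in $\F$. So there are at most $k$ such indices, and hence
\begin{equation}\label{eq:blocks}
t\le s+k\sum_{v\in V}|B_v|.
\end{equation}

We next show that, for distinct $u,v\in V$, the symbol $\phi(u,y_j)$ is the same for all $j\in J_v$. Fix $l\in J_u$. For $j\in J_v$, the symbol $\phi(u,y_j)=w_l(y_j)$ equals $\alpha$ if $j>l$ and $\beta$ if $j<l$. So we are done unless there are $j,j'\in J_v$ with $j<l<j'$. In that case, since $y_l$ has label $u\ne v$,
\[
\alpha=w_j(y_l)=\phi(v,y_l)=w_{j'}(y_l)=\beta,
\]
and again the assertion holds.

Taking first bits, we see that $\rho_i(\delta(u,v))$ is the same for all $i\in B_v$. In other words, the strings $\rho_i$ with $i\in B_v$ all agree on the set
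\[
P_v=\{\delta(u,v):u\in V\setminus\{v\}\}.
\]
Claim~\ref{cl:first} therefore gives
\begin{equation}\label{eq:Bv}
|B_v|\le(1+\eps)n2^{-|P_v|}+8L^3.
\end{equation}

For $v\in V$, consider the subcube of $\{0,1\}^D$ consisting of the strings that agree with $v$ on $P_v$. These subcubes are pairwise disjoint, because distinct $u,v\in V$ differ in the coordinate $\delta(u,v)\in P_u\cap P_v$. This yields Kraft's inequality
\begin{equation}\label{eq:kraft}
\sum_{v\in V}2^{-|P_v|}\le1.
\end{equation}
Combining~\eqref{eq:blocks}, \eqref{eq:Bv} and~\eqref{eq:kraft} with $|V|\le s<8kL$, we obtain
\[
t\le(1+\eps)nk+64k^2L^4+8kL\le(1+2\eps)nk=k',
\]
where the second inequality holds because $\eps nk=2k^2L^5$.

\medskip
In both cases $t\le k'$, so $\kappa(\F')\le k'$.
\end{proof}

Each application of Lemma~\ref{lem:step} roughly squares $k$ and adds almost $1/2$ to the ratio $(\log|\F|)/k$. The main theorem follows by iteration.

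\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k_0$ be a sufficiently large absolute constant, and let $\F_0$ consist of one word on one position. Repeated application of Lemma~\ref{lem:step} gives integers $k_j$ and families $\F_j$ with $\kappa(\F_j)\le k_j$. Writing $L_j=\lceil\log k_j\rceil$ and $\lambda_j=(\log|\F_j|)/k_j$, we have $\lambda_0=0$ and
\[
k_{j+1}=(2L_j+4)L_j^5k_j^2,\qquad\lambda_{j+1}=\frac{\lambda_j+1/2}{1+2/L_j}.
\]

Since $k_{j+1}\ge k_j^2$, we have $L_j\ge\log k_j\ge2^j$. Also $0\le\lambda_j\le j/2$ by induction, so
\[
\lambda_{j+1}\ge\Bigl(\lambda_j+\frac12\Bigr)\Bigl(1-\frac2{L_j}\Bigr)\ge\lambda_j+\frac12-\frac{j+1}{2^j}.
\]
As $\sum_{j\ge0}(j+1)2^{-j}=4$, it follows that
\begin{equation}\label{eq:lambda}
\lambda_j\ge j/2-4.
\end{equation}

We also need an upper bound on $k_j$. Since $k_0$ is large,
\begin{align*}
\log k_{j+1}&\le2\log k_j+6\log L_j+2\\
&\le2\log k_j+2\sqrt{\log k_j}\le2(1+2^{-j/2})\log k_j.
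\end{align*}
The product $\prod_{j\ge0}(1+2^{-j/2})$ converges, so there is an absolute constant $A$ such that
\begin{equation}\label{eq:kj}
\log k_j\le A2^j.
\end{equation}

Now let $k>k_1$, and choose $j\ge0$ with $k_{j+1}<k\le k_{j+2}$. By~\eqref{eq:kj}, we have $j\ge\log\log k-\log A-2$. Put $m=\lfloor(k-1)/k_j\rfloor$, so that $k-k_j\le mk_j<k$. By~\eqref{eq:product}, the product of $m$ copies of $\F_j$ has no pattern of length $k$. Using~\eqref{eq:lambda} and the bound $\lambda_jk_j\le k_j^2\le k$, we conclude that
\[
\log f_4(k)\ge\lambda_jmk_j\ge\lambda_jk-k\ge\frac k2\bigl(\log\log k-\log A-12\bigr).
\]
This proves the theorem for $k>k_1$ with $c=2^{-12}/A$. If we decrease $c$ so that $c\log k_1\le1$, then the remaining cases are trivial.
\end{proof}

\section{Extensions and applications}\label{sec:ext}

We first deduce Theorem~\ref{thm:large}, and then restate the main theorem in terms of two parameters from learning theory.

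\subsection{Larger alphabets}

The bound~\eqref{eq:product} can be improved considerably when the factors use almost disjoint alphabets.

\begin{proposition}\label{prop:packing}
Suppose that $\Sigma_1,\dots,\Sigma_p$ are four-element subsets of $[r]$, any two of which have at most one element in common. Then $f_r(k+1)\ge f_4(k)^p$ for all $k\ge2$.
\end{proposition}

\begin{proof}
For each $i\in[p]$, take a family $\G_i$ over the alphabet $\Sigma_i$ with $|\G_i|=f_4(k)$ and $\kappa(\G_i)\le k-1$. Consider a pattern of length $t\ge2$ in $\G_1\times\dots\times\G_p$, with symbols $\alpha$, $\beta$ and $\gamma$. Both $\gamma$ and $\beta$ occur at each of its first $t-1$ positions. At most one of the alphabets contains both of these symbols, so these positions all belong to the same factor. Hence $t-1\le k-1$, and the product has no pattern of length $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
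Hanani~\cite{Hanani} proved that if $r\equiv1$ or $4\pmod{12}$, then there is a collection of four-element subsets of $[r]$ covering every pair exactly once. Such a collection has $r(r-1)/12$ members. The result now follows from Proposition~\ref{prop:packing} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Concept classes}

A family $\F\subset\Sigma^X$ may be viewed as a concept class with label set $\Sigma$. Its \emph{star number} $\mathfrak s$ is the largest $q$ for which there are $w_0,\dots,w_q\in\F$ and $x_1,\dots,x_q\in X$ such that, for $l,j\in[q]$, we have $w_l(x_j)\ne w_0(x_j)$ exactly when $l=j$. Its \emph{threshold dimension} $\mathfrak t$ is the greatest length of a pattern with $\alpha=\gamma$.

Hanneke and Shaeiri~\cite{HS} proved that a binary class of VC-dimension $d$ has at most $(1+\mathfrak s+\mathfrak t)^{O(d)}$ members. The form of the Sauer--Shelah lemma suggests the sharper bound $(e(\mathfrak s+\mathfrak t)/d)^{O(d)}$, which is at most $2^{O(\mathfrak s+\mathfrak t)}$ whatever the value of $d$. With four labels, no bound of this kind holds.

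\begin{corollary}
For every $k\ge2$, there is a concept class with four labels that has at least $(c\log k)^{k/2}$ members and satisfies $\mathfrak s+\mathfrak t\le13k$.
\end{corollary}

\begin{proof}
Take a family $\F$ of size $f_4(k)$ with $\kappa(\F)<k$. Clearly $\mathfrak t\le\kappa(\F)$. In the definition of the star number, the ordered pair $(w_0(x_j),w_j(x_j))$ takes at most twelve values, and the indices $j$ sharing any one value form a pattern with $\alpha=\beta$. Hence $\mathfrak s\le12\kappa(\F)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Two problems are left open. The first is to decide whether $f_2(k)$ and $f_3(k)$ are exponential in $k$. Our proof needs two values of the first bit to balance Kraft's inequality, and two symbols for each of these values to carry the random bit, so it does not apply to smaller alphabets. The second is to find the order of $\log f_r(k)$ for fixed $r\ge4$. Up to constant factors, it lies between $k\log\log k$ and $k\log k$, by Theorem~\ref{thm:main} and~\cite{HS}. We suspect that the lower bound is closer to the truth.

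\end{document}
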